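\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp bounds for projections]
{Sharp Bounds on the Betti Numbers of Projections of Sets Defined by
Few Quadratic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^{k+m}$ be a compact set defined by $\ell$ quadratic
inequalities, and let $\pi(S)$ be its projection to $\R^m$. Basu and Zell
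bounded $b_0(\pi(S))+\cdots+b_q(\pi(S))$ by $(k+m)^{O(q\ell)}$. We determine
the true order of growth. For every fixed $\ell\ge3$, the maximum of this sum,
and also the maximum of $b_q(\pi(S))$ alone, equals
\[
(k+m)^{\ell-1}\left(\frac{k^{\ell-1}\min(k,m)}{(q+1)^2}\right)^{q}
\]
up to a factor $C^{q+1}$, whenever $q+1\le\min(m,ck)$. The constants $c,C>0$
depend only on $\ell$. In particular, for fixed $q$ and $\ell$ the optimal
exponent of $k+m$ is $(q+1)\ell-1$. For $m\le k$ we also determine the
dependence on $\ell$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Betti numbers of a semi-algebraic set can grow exponentially with the
number of variables. Sets defined by a fixed number of quadratic inequalities
are an exception. Barvinok \cite{Barvinok} proved that a subset of $\R^n$
defined by $\ell$ such inequalities has total Betti number $n^{O(\ell)}$. Basu
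and Kettner \cite{BK} improved this to $(O(n/\ell))^{\ell}$ for each Betti
number, when $2\le\ell\le n/2$. For intersections of $\ell\ge2$ real projective
quadrics, Lerario \cite{Lerario} obtained the sharp exponent $\ell-1$ for the
total Betti number (see also \cite{BRizzie}). Lower bounds on the lowest Betti
numbers are harder to find. Degtyarev, Itenberg and Kharlamov \cite{DIK} showed
that the maximal number of components of a regular intersection of three
quadrics has order $n^2$, whereas for two quadrics it is bounded.

The projection of a set defined by few quadratic inequalities need not have a
description of the same kind. Throughout, $k,m\ge1$, the map
$\pi:\R^{k+m}\to\R^m$ is given by $\pi(x,y)=y$, Betti numbers are taken over
$\Q$, and \emph{quadratic} means of degree at most two. Put
\[
B_q(k,m,\ell)=\max_S\, b_q(\pi(S)),\qquad
B_{\le q}(k,m,\ell)=\max_S\sum_{i=0}^q b_i(\pi(S)),
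\]
where $S$ ranges over the compact subsets of $\R^{k+m}$ defined by $\ell$ weak
quadratic inequalities. Our starting point is the following result.

\begin{theorem}[Basu and Zell \cite{BZ}]
\label{the:BZ}
For $0<q\le k$, we have $B_{\le q}(k,m,\ell)\le(k+m)^{O(q\ell)}$.
\end{theorem}

Its proof applies Barvinok's bound to the fibered powers of $S$ and then uses
the descent inequality of Gabrielov, Vorobjov and Zell \cite{GVZ}. Using
\cite{BK} instead gives $O((k+m)^{(q+1)\ell})$ for fixed $q$ and $\ell$. We know
of no better published bound, and of no matching lower bounds. Basu and Zell
asked whether the dependence on $q$ is necessary at all.

We determine the dependence on $q$, $k$ and $m$ simultaneously.

\begin{theorem}
\label{the:main}
For every $\ell\ge3$ there are $c,C>0$, depending only on $\ell$, with the
following property. Let
\[
\Phi=(k+m)^{\ell-1}\left(\frac{k^{\ell-1}\min(k,m)}{(q+1)^2}\right)^{q}.
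\]
If $1\le q+1\le\min(m,ck)$, then
\[
c^{q+1}\,\Phi\;\le\;B_q(k,m,\ell)\;\le\;B_{\le q}(k,m,\ell)\;\le\;
C^{q+1}\,\Phi .
\]
The upper bound holds for all $0\le q\le\min(k,m)$.
\end{theorem}

The condition $q+1\le m$ loses nothing, since $b_q(\pi(S))=0$ for $q\ge m$. Here
are three special cases, each for fixed $\ell\ge3$.
\begin{enumerate}
\item For fixed $q$, the maximum of $B_{\le q}(k,m,\ell)$ over $k+m=n$ is
$\Theta(n^{(q+1)\ell-1})$. This is the optimal form of Theorem~\ref{the:BZ}.
\item For fixed $q$ and fixed $m>q$, the order drops to
$\Theta(k^{(q+1)(\ell-1)})$.
\item For $m\le ck$, the maximal total Betti number of $\pi(S)$ is
$(\Theta(k^{\ell-1}/m))^m$.
\end{enumerate}

When $m\le k$ we can let $\ell$ grow as well.

\begin{theorem}
\label{the:growing}
There are absolute constants $c,C>0$ such that, if $\ell\ge3$,
$1\le q+1\le m\le k$ and $\max(\ell,q+1)\le ck$, then
\[
c^{(q+1)\ell}\,\Psi\le B_q(k,m,\ell)\le B_{\le q}(k,m,\ell)\le
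C^{(q+1)\ell}\,\Psi,
\]
where $\Psi=(k/\ell)^{(q+1)(\ell-1)}\,\bigl(m/(q+1)^2\bigr)^q$.
\end{theorem}

Both upper bounds follow from an explicit estimate that holds for all values of
the parameters. Write $\binom{n}{\le a}=\sum_{i=0}^a\binom ni$.

\begin{theorem}
\label{the:upper}
Let $k,m,\ell\ge1$, $q\ge0$ and $\mu=\min(m,(\ell+1)k)$. Then
\[
B_{\le q}(k,m,\ell)\le\sum_{p=0}^q\binom{q+1}{p+1}\frac{N_p}{(p+1)!},
\]
where
\[
N_p=2\cdot3^{(p+1)\ell}\binom{k+m}{\le\ell-1}\binom{k+\mu}{\le\ell-1}^{p}
\binom{\mu}{\le p}.
\]
\end{theorem}

\section{Main Ideas}
\label{sec:ideas}

As in \cite{BZ}, the upper bound comes from cohomological descent. We use two
further properties of the fibered powers. First, only the alternating part of
their cohomology matters, and this produces the factorial in
Theorem~\ref{the:upper}. The use of alternating cohomology to compute the
cohomology of an image is due to Goryunov and Mond \cite{GM}. Basu and Riener
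\cite{BRiener} used the symmetric group action and equivariant Morse theory to
bound Betti numbers of projections. Second, the equations of the fibered powers
have a block structure. We exploit it by counting the critical points of a
logarithmic barrier function with Bernstein's theorem. Critical points of such
functions are studied in \cite{CHKS}, and Newton polytopes are used to bound
Betti numbers in \cite{BRizzie}.

For the lower bound we construct a projection that resembles a grid, formed by
$q+1$ families of parallel walls. Each wall is multiplied by a set defined by
two quadratic inequalities in some further variables. Suppose for simplicity
that $q$ and $\ell$ are fixed and $m\le k$. Each family will have about
$k^{\ell-1}/m$ walls. Where $q+1$ walls cross, $2q+2$ inequalities are imposed
together, and we arrange that they define about $m^{2q+1}$ components. This
gives about $k^{(q+1)(\ell-1)}m^q$ independent $q$-cycles.

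The difficulty is to obtain all these walls from only $\ell$ inequalities. With
$r=\ell-2$, the inequalities can impose any number of relations $w_j=t_ju$ for
$r$ scalar parameters $t_j$. This makes polynomials of degree $d$ in each $t_j$
available, and their roots index $d^r$ walls. We then reuse the same
parameters on a sequence of smaller and smaller scales. This induction is
similar in spirit to Hilbert's construction of plane curves with many ovals,
which underlies the lower bound in \cite{DIK}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:upper} proves the
upper bounds. Section~\ref{sec:union} contains the inductive construction, and
Section~\ref{sec:lower} derives the lower bounds from it.

\section{Topological and Algebraic Preliminaries}
\label{sec:prelim}

\subsection{Alternating descent}
Let $X\subset\R^{k+m}$ be an open semi-algebraic set, and put
\[
W^j=\{(x_0,\dots,x_j,y)\mid(x_i,y)\in X\text{ for }0\le i\le j\}.
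\]
The group $\mathfrak S_{j+1}$ permutes the $x_i$. We denote by $\Alt$ the part
of a rational representation on which it acts by the sign character. This is an
exact functor.

\begin{lemma}
\label{lem:descent}
For every $n$, we have $b_n(\pi(X))\le\sum_{i+j=n}\dim\Alt H^i(W^j)$.
\end{lemma}

\begin{proof}
We take the alternating part of the double complex in \cite[Section 5]{BZ}.
Cover $\pi(X)$ by open sets over which $\pi|_X$ has continuous sections. Call a
singular simplex of $\pi(X)$ small if it lies in one of these sets. Let
$C^{j,i}$ be the space of alternating $\Q$-valued functions on those singular
$i$-simplices of $W^j$ that lie over small simplices.

For fixed $i$, the complex $C^{\bullet,i}$ is a product over the small
$i$-simplices $\sigma$. The factor for $\sigma$ is the alternating cochain
complex of the full simplex whose vertices are the lifts of $\sigma$ to $X$.
There is at least one lift, so this factor has the cohomology of a point. By the
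theorem on small simplices \cite[Proposition 2.21]{Hatcher}, the total complex
therefore computes $H^*(\pi(X))$. By the same theorem, $C^{j,\bullet}$ computes
$\Alt H^*(W^j)$. The spectral sequence of the double complex gives the
inequality.
\end{proof}

\begin{lemma}
\label{lem:morse}
Let $f$ be a smooth $\mathfrak S_{j+1}$-invariant function on $W^j$, and $T$ a
regular value. Suppose that $\{f\le T\}$ is compact and contains only
non-degenerate critical points. Then $\dim\Alt H^*(\{f\le T\})$ is at most the
number of orbits of these critical points.
\end{lemma}

\begin{proof}
The relative cohomology across a critical level has one summand for each orbit
on that level. This summand is induced from a one-dimensional representation of
a stabilizer. By Frobenius reciprocity it contains the sign representation at
most once. Apply $\Alt$ to the long exact sequences of consecutive sublevel
sets.
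\end{proof}

\subsection{Independent spheres in a grid}
Let $\A_0,\dots,\A_q\subset\R$ be finite sets, in each of which distinct
elements are at distance at least $1$. Let $V_0,\dots,V_q\subset\R^{M_0}$ be
open, and let $\Y$ be a finite set of points lying in distinct components of
$\bigcap_iV_i$. Put
\begin{equation}
\label{eqn:U}
U_i=\{(s,y)\in\R^{q+1}\times V_i\mid\dist(s_i,\A_i)<1/2\},\qquad
U=\bigcup_{i=0}^qU_i .
\end{equation}
For $y\in\Y$ and $a_i\in\A_i\setminus\{\min\A_i\}$, the set $U$ contains the
\emph{grid sphere}
\[
\Sigma(a,y)=\partial\Bigl(\prod_{i=0}^q[\min\A_i,a_i]\Bigr)\times\{y\}.
\]

\begin{lemma}
\label{lem:grid}
The classes of the $|\Y|\prod_i(|\A_i|-1)$ grid spheres are linearly independent
in $H_q(U)$.
\end{lemma}

\begin{proof}
For $q=0$ the class of a sphere is the difference of its two points, and the
claim is clear. Let $q\ge1$. Choose continuous functions $\chi_i\ge0$ that are
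positive exactly on $V_i$. The functions
$\chi_i(y)\max(0,\frac12-\dist(s_i,\A_i))$, divided by their sum, define a map
from $U$ to the standard simplex $\Delta^q$. The preimage of the interior is
$\bigcap_iU_i$.

Let $W(a,y)$ be the component of $\bigcap_iU_i$ containing $(a,y)$. Keeping the
map on $W(a,y)$ and sending everything else to the base point gives a
continuous map $\varphi_{a,y}:U\to\Delta^q/\partial\Delta^q$. The set
$\Sigma(a,y)\cap W(a,y)$ is given by $a_i-\frac12<s_i\le a_i$ for all $i$, with
at least one equality. It is mapped homeomorphically onto the open simplex.
Hence $\varphi_{a,y}$ has degree $\pm1$ on $\Sigma(a,y)$. On the other hand,
$\Sigma(a',y')$ misses $W(a,y)$ unless $y'=y$ and $a'_i\ge a_i$ for all $i$. So
the matrix of degrees is triangular and non-singular.
\end{proof}

\subsection{Two classical theorems}
Bernstein's theorem \cite{Bernstein} concerns $n$ polynomials in $n$ variables
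whose exponents lie in lattice polytopes $\Pi_1,\dots,\Pi_n$. The number of
their isolated common zeros in $(\C^*)^n$, counted with multiplicity, is at most
the mixed volume of the $\Pi_i$. The mixed volume is normalized to be $1$ on $n$
copies of the standard simplex. It is monotone, and additive in each argument
under Minkowski sums. It vanishes if some $s$ of its arguments lie in one affine
space of dimension less than $s$. See \cite[Sections 5.4 and 5.5]{Fulton}.

The Poincar\'e--Miranda theorem \cite{Kulpa} says that continuous functions
$\psi_1,\dots,\psi_n$ of $\theta\in[-1,1]^n$ have a common zero, provided that
$\psi_i\le0$ where $\theta_i=-1$ and $\psi_i\ge0$ where $\theta_i=1$.

\section{Proof of the Upper Bounds}
\label{sec:upper}

\subsection{Reduction to a generic open set}
Let $S=\{P_1\ge0,\dots,P_\ell\ge0\}$ be compact and non-empty. The compact
semi-algebraic set $\pi(S)$ is a retract of an open neighborhood. Choose a
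bounded open set $V\supset S$ that projects into this neighborhood. Add a small
positive constant to each $P_j$, and then perturb its coefficients by a much
smaller amount. The new polynomials, still denoted $P_j$, are positive on $S$
and satisfy $\min_jP_j<0$ on $\partial V$.

Let $x^TA_jx$ be the part of $P_j$ of degree two in $x$, with $A_j$ symmetric.
By Bertini's theorem we can choose the perturbation so that
\begin{equation}
\label{eqn:generic}
\begin{gathered}
\text{if }v\in\C^k\setminus\{0\}\text{ and }v^TA_jv=0\text{ for all }j,\\
\text{then }A_1v,\dots,A_\ell v\text{ are linearly independent.}
\end{gathered}
\end{equation}
Put $X=V\cap\{P_1>0,\dots,P_\ell>0\}$. This is a bounded union of components of
$\{P_1>0,\dots,P_\ell>0\}$, and $\pi(S)$ is a retract of $\pi(X)$. It suffices
to bound the Betti numbers of $\pi(X)$. After a translation, all coordinates are
positive on $X$.

\subsection{Critical points of barrier functions}
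Choose $\omega_1,\dots,\omega_\ell>0$ linearly independent over $\Q$, and put
$\phi=-\sum_j\omega_j\log P_j$. Let $h\ne0$ be a real linear form in $y$. For
each tuple $\n=(n_0,\dots,n_p)$ of positive integers with sum at most $q+1$,
define
\[
f_\n(x_0,\dots,x_p,y)=\sum_{i=0}^pn_i\,\phi(x_i,y)+h(y).
\]
This function is proper and bounded below on $W^p$. Its differential is
rational, so we can also speak of its complex critical points, on the set where
no $P_j(x_i,y)$ vanishes.

\begin{lemma}
\label{lem:finite}
For generic $h$, each $f_\n$ has finitely many complex critical points.
\end{lemma}

\begin{proof}
We first show that for every $y\in\C^m$ the equation $\partial_x\phi(x,y)=0$ has
finitely many solutions. Otherwise $\sum_j\omega_j\,dP_j/P_j$ vanishes on an
irreducible curve of solutions. Take residues on a smooth projective model of
this curve. Since the $\omega_j$ are independent over $\Q$, no $P_j$ has a zero
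or a pole. So each $P_j$ is constant on the curve, and so is
$\lambda_j=\omega_j/P_j\ne0$. A point at infinity $v$ of the curve then
satisfies $v^TA_jv=0$ for all $j$, and $\sum_j\lambda_jA_jv=0$. This contradicts
\eqref{eqn:generic}.

It follows that the variety defined by $\partial_x\phi(x_i,y)=0$, $0\le i\le p$,
has dimension at most $m$. The map $\sum_in_i\partial_y\phi(x_i,y)$ from this
variety to $\C^m$ therefore has a finite fiber over the generic point $-h$.
\end{proof}

Fix such an $h$.

\begin{lemma}
\label{lem:count}
The critical points of $f_\n$ in $W^p$, counted with their complex
multiplicities, number at most $N_p$.
\end{lemma}

\begin{proof}
Call a direction $e\in\R^m$ \emph{free} if none of the derivatives
$\partial_eP_j$ depends on $x$. The free directions form a subspace of
codimension at most $k\ell$. Choose a basis of $\ker h$ with at most $k\ell$
non-free vectors, and complete it to a basis of $\R^m$ by a vector $e_0$. With
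new unknowns $\lambda_{ij}$ and $\Lambda_j$, the critical points are the
solutions of
\[
\begin{array}{lll}
(\mathrm A)&\lambda_{ij}P_j(x_i,y)=n_i\omega_j,&0\le i\le p,\ 1\le j\le\ell,\\[2pt]
(\mathrm B)&\Lambda_j=\sum_i\lambda_{ij},&1\le j\le\ell,\\[2pt]
(\mathrm C_i)&\sum_j\lambda_{ij}\,\partial_xP_j(x_i,y)=0,&
k\text{ equations for each }i,\\[2pt]
(\mathrm D_0)&\sum_{i,j}\lambda_{ij}\,\partial_{e_0}P_j(x_i,y)=h(e_0),&\\[2pt]
(\mathrm D')&\sum_{i,j}\lambda_{ij}\,\partial_eP_j(x_i,y)=0,&
e\text{ a non-free basis vector of }\ker h,\\[2pt]
(\mathrm D'')&\sum_j\Lambda_j\,\partial_eP_j(y)=0,&
e\text{ a free basis vector of }\ker h.
\end{array}
\]
Equations (A) and (B) express the new unknowns as regular functions of the old
ones, so multiplicities are unchanged. The solutions that we count are isolated
and have positive coordinates. Thus Bernstein's theorem applies.

Consider the following faces of the standard simplex in the space of exponents.
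Let $\Pi$ be spanned by $0$ and the unit vectors of the old unknowns, and $\Pi'$
by $0$ and those of the new unknowns. Let $\Gamma$, $\Gamma_i$ and $\Gamma_*$ be
spanned, without $0$, by the unit vectors of all the new unknowns, of
$(\lambda_{ij})_j$, and of $(\Lambda_j)_j$, respectively. Their dimensions are
$(p+2)\ell-1$, $\ell-1$ and $\ell-1$. The six kinds of equations have exponents
in
\[
2\Pi+\Pi',\quad\Gamma,\quad\Pi+\Gamma_i,\quad\Pi+\Pi',\quad\Pi+\Gamma,\quad
\Pi+\Gamma_* .
\]
Expand the mixed volume by additivity. Every resulting mixed volume of faces is
at most $1$. The choices in (A) and $(\mathrm D_0)$ contribute a factor of at
most $2\cdot3^{(p+1)\ell}$. Let $I$ be the set of equations in $(\mathrm C_i)$,
$(\mathrm D')$, $(\mathrm D'')$ for which the second summand is chosen. In a
non-zero term, $I$ has at most $\ell-1$ elements in each $(\mathrm C_i)$ and at
most $\ell-1$ in $(\mathrm D'')$. Taking (B) into account, we also have
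$|I|+\ell\le\dim\Gamma$, that is,
\[
|I|\le(p+1)(\ell-1)+p.
\]

To count these sets $I$, split the equations in $(\mathrm C_i)$,
$(\mathrm D')$, $(\mathrm D'')$ into $p+1$ groups and a pool. If $\mu=m$, the
groups are $(\mathrm C_0),\dots,(\mathrm C_p)$ and the pool is
$(\mathrm D')\cup(\mathrm D'')$. Otherwise the groups are
$(\mathrm D''),(\mathrm C_1),\dots,(\mathrm C_p)$ and the pool is
$(\mathrm C_0)\cup(\mathrm D')$. In both cases the pool has at most $\mu$
elements. Its union with the first group has at most $k+m$ elements, and its
union with any other group at most $k+\mu$.

Enlarge the intersections of $I$ with the groups by distributing the elements
of $I$ in the pool among them, until each has $\ell-1$ elements or none are
left. At most $p$ elements remain. Hence there are at most
$\binom{k+m}{\le\ell-1}\binom{k+\mu}{\le\ell-1}^p\binom{\mu}{\le p}$ sets $I$.
\end{proof}

\subsection{Counting orbits}

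\begin{proof}[Proof of Theorem~\ref{the:upper}]
Choose $T$ so that all critical values of all the real functions $f_\n$ are less
than $T-1$. Replace $\phi$ by $\tilde\phi=\phi+\psi$, where $\psi$ is a small
polynomial, and call the resulting functions $\tilde f_\n$. We let $\psi$ range
over polynomials of a degree so large that their $2$-jets at any $q+1$ distinct
points can be prescribed.

Consider a point of $W^p$ with distinct $x_i$. The condition that it is critical
for $\tilde f_\n$, and that the Hessian of $\tilde f_\n$ or some
$\partial_x^2\tilde\phi(x_i,y)$ is singular there, has codimension greater than
$\dim W^p$ in the space of all $\psi$. These conditions are semi-algebraic, so
for generic $\psi$ they hold at no such point. Take $\psi$ generic and
sufficiently small. Then $|\tilde f_\n-f_\n|<1$, the number $T$ is a regular
value of $\tilde f_\n$, and by Lemma~\ref{lem:count} the compact set
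$\{\tilde f_\n\le T\}$ contains at most $N_p$ critical points.

Now let $j\le q$, and let $f,\tilde f$ be the invariant functions on $W^j$ that
correspond to $(1,\dots,1)$. Suppose that a point of $W^j$ has $p+1$ distinct
entries $x_0,\dots,x_p$, repeated $n_0,\dots,n_p$ times. It is critical for
$\tilde f$ if and only if $(x_0,\dots,x_p,y)$ is critical for $\tilde f_\n$. Its
Hessian is the direct sum of the Hessian of $\tilde f_\n$ and of $n_i-1$ copies
of $\partial_x^2\tilde\phi(x_i,y)$ for each $i$, so it is non-degenerate. The
orbit of this point gives $(p+1)!$ different pairs consisting of a tuple $\n$
and a critical point of $\tilde f_\n$. There are $\binom jp$ tuples $\n$ of
length $p+1$ and sum $j+1$.

The set $\{\tilde f\le T\}$ contains $\{f\le T-1\}$, which is a deformation
retract of $W^j$. So $H^*(W^j)$ injects equivariantly into
$H^*(\{\tilde f\le T\})$. Lemma~\ref{lem:morse} gives
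\[
\dim\Alt H^*(W^j)\le\sum_{p=0}^j\binom jp\frac{N_p}{(p+1)!}.
\]
Sum over $j\le q$ and apply Lemma~\ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{the:main} and
\ref{the:growing}]
Let $q\le\min(k,m)$, and put $D_0=\binom{k+m}{\le\ell-1}$ and
$D_1=\binom{k+\mu}{\le\ell-1}$. Then $q\le\mu$ and $D_1\mu\ge q^2$. For
$1\le p\le q$ we have $\binom{\mu}{\le p}\le(e\mu/p)^p$, $p!\ge(p/e)^p$ and
$(q/p)^p\le e^q$. Therefore
\[
\frac{D_1^p}{(p+1)!}\binom{\mu}{\le p}\le
\Bigl(\frac{e^2D_1\mu}{p^2}\Bigr)^p\le e^{4q}\Bigl(\frac{D_1\mu}{q^2}\Bigr)^q .
\]
Theorem~\ref{the:upper} now gives, with an absolute constant $C$,
\[
B_{\le q}(k,m,\ell)\le C^{(q+1)\ell}D_0\Bigl(\frac{D_1\mu}{(q+1)^2}\Bigr)^q .
\]
For Theorem~\ref{the:main}, use $D_0\le(k+m+1)^{\ell-1}$,
$D_1\le((\ell+3)k)^{\ell-1}$ and $\mu\le(\ell+1)\min(k,m)$. For
Theorem~\ref{the:growing}, use $\mu=m$ and
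$D_0=D_1\le(2ek/(\ell-1))^{\ell-1}$.
\end{proof}

\section{Unions as Projections}
\label{sec:union}

Fix $r\ge1$ and write $[d]=\{1,\dots,d\}$. We show that $r+2$ quadratic
inequalities suffice to approximate a large union of quadratic regions inside a
ball.

\begin{definition}
An \emph{array} of size $d$ and rank $\rho\ge1$ on $\R^M$ is a family of
polynomials
\[
g_\alpha(v)=G\bigl(Av+e_1(\alpha_1)+\cdots+e_r(\alpha_r)\bigr),\qquad
\alpha\in[d]^r,
\]
where $G$ is a quadratic form on $\R^\rho$, the map $A:\R^M\to\R^\rho$ is
linear, and the \emph{offsets} $e_j:[d]\to\R^\rho$ are arbitrary.
\end{definition}

The auxiliary variables below come in two groups. When $m>k$, the second group
will be placed among the $m$ coordinates that the projection keeps.

\begin{proposition}
\label{prop:union}
Let $(g_{\nu,\alpha})_\alpha$, $1\le\nu\le N$, be arrays on $\R^M$ of ranks
$\rho_\nu$. Suppose that those with $\nu\le N'$, called early, have size $d'$,
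and that the others, called late, have size $d''$. Let $0<\eps<1$, and put
\[
K_{\nu,\alpha}=\{v\in\R^M\mid|v|\le1-\eps,\ g_{\nu,\alpha}(v)\le-\eps\}.
\]
There are quadratic polynomials $F_0,\dots,F_{r+1}$ in
$(x',x'',v)\in\R^{k'}\times\R^{k''}\times\R^M$, where
\[
k'=O_r\Bigl(M+d'+\sum_{\nu\le N'}\rho_\nu\Bigr),\qquad
k''=O_r\Bigl(d''+\sum_{\nu>N'}\rho_\nu\Bigr),
\]
such that $S=\{F_0\le0,\dots,F_{r+1}\le0\}$ has the following properties.
\begin{enumerate}
\item[(a)] $F_1,\dots,F_r$ have positive definite quadratic parts, so $S$ is
compact. Also $F_{r+1}=|u|^2-1$, where $u$ is an affine map with $v$ among its
components.
\item[(b)] At every point of $S$ we have $|v|\le1$, and $g_{\nu,\alpha}(v)<\eps$
for some $\nu,\alpha$.
\item[(c)] There are a ball $\mathcal O\subset\R^{k''}$ and, for late $\nu$,
continuous maps $\sigma_{\nu,\alpha}:K_{\nu,\alpha}\to\mathcal O$ with the
following property. The projection of $S$ to the $(x'',v)$-space contains
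$\mathcal O\times K_{\nu,\alpha}$ for early $\nu$, and all points
$(\sigma_{\nu,\alpha}(v),v)$ for late $\nu$.
\end{enumerate}
If the offsets depend continuously on a parameter $\theta$ in a compact cube,
then the $F_i$ can be chosen to depend continuously on $\theta$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The variables}
Consider a vector $u=(u',u'')$ of the form
\[
u'=\bigl(u_0,t,v,\hat v,\xi',(z_\nu)_{\nu\le N'}\bigr),\qquad
u''=\bigl(\xi'',(z_\nu)_{\nu>N'}\bigr).
\]
Here $u_0\in\R$, $t\in\R^r$, $v,\hat v\in\R^M$ and $z_\nu\in\R^{\rho_\nu+r}$.
The vector $\xi'$ has entries $\xi'_{j,i}$ with $1\le j\le r$ and
$0\le i\le d'+1$, and similarly for $\xi''$ with $d''$. Let
$w_j=(w_j',w_j'')$, $1\le j\le r$, be vectors of the same shape as $u$. We write
$w_j[a]$ for the part of $w_j$ in the position that $a$ occupies in $u$.

All entries of $u,w_1,\dots,w_r$ are independent variables, except that we set
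\[
\hat v=w_1[v],\quad
\xi'_{j,0}=\kappa',\quad\xi'_{j,i+1}=w_j[\xi'_{j,i}],\quad
\xi''_{j,0}=\kappa'',\quad\xi''_{j,i+1}=w_j[\xi''_{j,i}].
\]
Here $\kappa'=\sqrt{\eps/(4r)}$, and $\kappa''\in(0,\kappa']$ will be chosen
later. Let $x''$ consist of the late $z_\nu$ and the $w_j''$. Let $x'$ consist
of the remaining independent variables other than $v$. Then $k'$ and $k''$ are
as stated.

Put
\[
\Delta=\sum_{j=1}^r|w_j-t_ju|^2,
\]
and call a point \emph{exact} if $\Delta=0$. Exact points are parametrized
freely by $u_0,t,v$ and the $z_\nu$. At such a point $\hat v=t_1v$,
$\xi'_{j,i}=\kappa't_j^i$ and $\xi''_{j,i}=\kappa''t_j^i$. Exact points with
$|u|=1$ lie on
\[
\mathcal M=\{|u|^2=1,\ \langle u,w_j\rangle=t_j\text{ for }1\le j\le r\}.
\]

\subsection{The induction on scales}
We construct functions $f_0=\Delta$ and $f_\nu=f_{\nu-1}+\eta_\nu h_\nu$, with
$h_\nu$ quadratic, and numbers $\tau_\nu>0$ and $c_\nu\in(0,1]$, so that the
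following hold.
\begin{enumerate}
\item[(I1)] $f_\nu\ge c_\nu\Delta$ wherever $|t_1|\le\tau_\nu$.
\item[(I2)] If $|u|\le1$, $f_\nu\le0$ and $|t_1|\ge\tau_\nu$, then
$g_{\iota,\alpha}(v)<\eps$ for some $\iota\le\nu$ and some $\alpha$.
\item[(I3)] $f_\nu<0$ on a compact set of points of $\mathcal M$, called
\emph{witnesses}, which we accumulate along the way.
\end{enumerate}
While the early arrays are treated, $u''$ and the $w_j''$ are omitted. We start
with $\tau_0=2$, $c_0=1$ and no witnesses. Condition (I2) is then vacuous, since
$|t|\le|u|$.

Suppose that $f_{\nu-1}$ has been constructed. Drop the index $\nu$ from the
data of the next array. By moving constants into $e_1$, we may assume that
$e_j(1)=0$ for $j\ge2$. Choose $J>0$ with $|G(\zeta)|\le J|\zeta|^2$ for all
$\zeta$. We now choose small positive numbers $\gamma,\delta,\beta,\eta$, in
this order.

\smallskip\noindent\emph{Choice of $\gamma$ and definition of $h$.}
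Put $\zeta_\alpha(v)=(1+\gamma\alpha_1)Av+\sum_je_j(\alpha_j)$. Take $\gamma$ so
small that, for all $\alpha$ and all $|v|\le1$,
\begin{equation}
\label{eqn:gamma}
|G(\zeta_\alpha(v))-g_\alpha(v)|+8J\gamma^2d^2|\zeta_\alpha(v)|^2\le\eps/2 .
\end{equation}
Let $p(s)=s\prod_{a=1}^d(s-1-\gamma a)$. Let $\tilde e_j$ be the polynomial map
of degree at most $d$ with $\tilde e_j(0)=0$ and
$\tilde e_j(1+\gamma a)=e_j(a)$ for $a\in[d]$. Write $s_j=t_j/\delta$, and
consider
\begin{equation}
\label{eqn:L}
\Bigl(s_1Av+\sum_j\tilde e_j(s_j),\ \bigl(p(s_1),\dots,p(s_r)\bigr)\Bigr)
-\beta z_\nu\ \in\ \R^\rho\times\R^r .
\end{equation}
In this expression replace $t_1v$ by $\hat v$. Replace $t_j^i$ by
$\xi'_{j,i}/\kappa'$ if $\nu$ is early, and by $\xi''_{j,i}/\kappa''$ if $\nu$
is late. The result is a linear function $(Lu,L'u)$ of $u$, which agrees with
\eqref{eqn:L} at exact points. Define
\[
h=G(Lu)+8J\,|Lu-\delta^{-1}Lw_1|^2+\beta^{-1}|L'u|^2 .
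\]
Note that
\begin{equation}
\label{eqn:middle}
Lu-\delta^{-1}Lw_1=(1-s_1)Lu-\delta^{-1}L(w_1-t_1u).
\end{equation}
In particular, $h=0$ at every exact point where \eqref{eqn:L} vanishes.

\smallskip\noindent\emph{Choice of $\delta$ and of the new witnesses.}
For each $\alpha$ and $v\in K_{\nu,\alpha}$, consider the following exact point.
Put $t_j=\delta(1+\gamma\alpha_j)$, and $z_\iota=0$ for $\iota\ge\nu$. For
$\iota<\nu$, choose $z_\iota$ so that the expression \eqref{eqn:L} of step
$\iota$ vanishes. The first term of that expression is zero at $t=0$, so these
$z_\iota$ are $O(\delta)$. For small $\delta$, the squares of the entries of $u$
other than $u_0$ therefore sum to less than $1$. Choose $u_0>0$ so that $|u|=1$.

These points are the new witnesses. At each of them $f_{\nu-1}=0$, $L'u=0$ and
$Lu=\zeta_\alpha(v)$. By \eqref{eqn:gamma} and \eqref{eqn:middle} we have
$h\le-\eps/2$ there, whatever the value of $\beta$.

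We also require $\delta\le\tau_{\nu-1}$, and put $\tau_\nu=\delta/2$. If $\nu$
is late, a ball $\mathcal O$ centered at $0$ has already been fixed (see
Section~\ref{subsec:late}). The $x''$-part of a new witness is $O(\delta)$, so
we can require that it lie in $\mathcal O$. It is continuous in $v$, and it
defines $\sigma_{\nu,\alpha}(v)$.

\smallskip\noindent\emph{Choice of $\beta$.}
We claim that for small $\beta$,
\begin{equation}
\label{eqn:beta}
\begin{gathered}
\text{every exact point with }|u|\le1,\ |t_1|\ge\tau_\nu\text{ and }h\le0\\
\text{satisfies }g_\alpha(v)<\eps\text{ for some }\alpha .
\end{gathered}
\end{equation}
If not, take a convergent sequence of counterexamples with $\beta\to0$. Along
it $G(Lu)$ is bounded and non-positive, and $|L'u|^2=O(\beta)$. So the limit
satisfies $p(s_j)=0$ for all $j$, $s_1\ne0$, and
\[
G\Bigl(s_1Av+\sum_j\tilde e_j(s_j)\Bigr)\le0 .
\]
Define $\alpha_j$ by $s_j=1+\gamma\alpha_j$ if $s_j\ne0$, and put $\alpha_j=1$
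otherwise. The argument of $G$ is then $\zeta_\alpha(v)$. By \eqref{eqn:gamma}
we get $g_\alpha(v)\le\eps/2$, although $g_\alpha(v)\ge\eps$ at the limit. This
proves the claim.

\smallskip\noindent\emph{Choice of $\eta$.}
If $|t_1|\le\tau_\nu$, then $1-s_1\ge1/2$. By \eqref{eqn:middle} and the
inequality $|a-b|^2\ge\frac12|a|^2-|b|^2$,
\[
|Lu-\delta^{-1}Lw_1|^2\ge\tfrac18|Lu|^2-\delta^{-2}\|L\|^2\Delta .
\]
Hence $h\ge-8J\delta^{-2}\|L\|^2\Delta$ there, and (I1) holds for small $\eta$.
Condition (I3) holds at the new witnesses for every $\eta>0$, and at the old
ones for small $\eta$.

Suppose that (I2) fails for a sequence $\eta\to0$. On $\{|u|\le1\}$ each of
$h_1,\dots,h_\nu$ is bounded below. So $\Delta$ is bounded along the
counterexamples, and we may assume that they converge. At the limit we have
$f_{\nu-1}\le0$, and $g_{\iota,\alpha}(v)\ge\eps$ for all $\iota\le\nu$ and all
$\alpha$. By (I2) for $\nu-1$, the limit satisfies $|t_1|<\tau_{\nu-1}$. Now (I1)
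for $\nu-1$ shows that the limit is exact. It also shows that eventually
$f_{\nu-1}\ge0$ along the sequence, and therefore $h\le0$. The limit contradicts
\eqref{eqn:beta}. This completes the inductive step.

\subsection{Passing from the early to the late arrays}
\label{subsec:late}
After step $N'$ we adjoin $u''$ and the $w_j''$. This adds the same non-negative
term to $\Delta$ and to $f_{N'}$, and it adds a non-negative term to $|u|^2$. So
(I1) and (I2) remain true.

Every existing witness has $u_0>0$. Given any small $\kappa''$ and $x''$, we can
therefore restore the equations of $\mathcal M$ by solving first for $u_0$ and
then for the $w_j[u_0]$. The resulting point depends continuously on the
witness, on $\kappa''$ and on $x''$. For $\kappa''=0$ and $x''=0$ it is the
original witness. By compactness we can fix $\kappa''>0$ and a closed ball
$\mathcal O$ of positive radius centered at $0$, so that $f_{N'}<0$ at all the
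resulting points with $x''\in\mathcal O$. These points replace the existing
witnesses, and the induction continues.

After step $N$, let $f$ be $f_N$ plus a positive constant, so small that $f<0$ at
all witnesses. By (I1) and (I2),
\begin{equation}
\label{eqn:sound}
|u|\le1\text{ and }f\le0\quad\Longrightarrow\quad
g_{\nu,\alpha}(v)<\eps\text{ for some }\nu,\alpha .
\end{equation}

\subsection{The quadratic inequalities}
The function $f$ has degree four, but $H=f-\Delta$ is quadratic. Put
\[
E_0=\sum_j|w_j|^2-|t|^2+H,\qquad
E=\bigl(\langle u,w_j\rangle-t_j\bigr)_{1\le j\le r},\qquad
F_{r+1}=|u|^2-1 .
\]
These are quadratic, and expanding $\Delta$ gives
\begin{equation}
\label{eqn:identity}
f=E_0-2\langle t,E\rangle+|t|^2F_{r+1}.
\end{equation}
Let $a_0,\dots,a_r$ be the vertices of a simplex in $\R^r$ whose interior
contains the closed ball of radius $2$ about $0$. Define
\[
F_0=E_0+\langle a_0,E\rangle-R'F_{r+1},\qquad
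F_j=E_0+\langle a_j,E\rangle+RF_{r+1}\quad(1\le j\le r).
\]

The quadratic part of $F_{r+1}$ is positive semi-definite. Its kernel consists
of the directions along which $u$ is constant. On this kernel the quadratic part
of $E$ vanishes, and that of $E_0$ is at least $\sum_j|w_j|^2$, which is
positive definite there. So (a) holds for large $R>0$.

For $|t|\le1$ write $-2t=\sum_{j=0}^r\omega_ja_j$ as a convex combination. The
coefficient $\omega_0$ is bounded away from zero, so we can choose $R'$ with
$R'\omega_0\ge R$ for all such $t$. At a point of $S$ we have $F_{r+1}\le0$,
hence $|t|\le1$, and
\[
0\ge\sum_{j=0}^r\omega_jF_j
=E_0-2\langle t,E\rangle+\bigl(R(1-\omega_0)-R'\omega_0\bigr)F_{r+1}\ge f
\]
by \eqref{eqn:identity}. Thus (b) follows from \eqref{eqn:sound}. On
$\mathcal M$ we have $F_{r+1}=0$ and $F_0=\cdots=F_r=f$. So $S$ contains all the
witnesses, which gives (c).

Finally, suppose that the offsets depend on $\theta$. Each compactness argument
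above remains valid with $\theta$ as an extra coordinate. All the constants can
therefore be chosen independently of $\theta$. The parameter then enters only
through the coefficients of the $\tilde e_j$, which are continuous in $\theta$.
This proves Proposition~\ref{prop:union}.\qed

\section{Proof of the Lower Bounds}
\label{sec:lower}

\subsection{Sets with many components}

\begin{lemma}
\label{lem:points}
Let $r\in\{1,2\}$, $d\ge2$ and $0<\delta<1/2$. There are quadratic polynomials
$F_0,\dots,F_{r+1}$ in $O(d)$ variables, satisfying
Proposition~\ref{prop:union}(a), and a linear function $\lambda$, with the
following property. The image under $\lambda$ of
$Z=\{F_0\le0,\dots,F_{r+1}\le0\}$ lies in the union of the intervals
$[n-\delta,n+\delta]$, $n\in[d^{r+1}]$, and meets each of them. If $r=1$, we can
also require that $F_0\ge0$ on $\{F_1\le0,\ F_2\le0\}$.
\end{lemma}

\begin{proof}
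Take $M=1$, $\lambda=2d^{r+1}v$ and
\[
g_n(v)=2\delta^{-2}(\lambda-n)^2+\theta_n,\qquad n\in[d^{r+1}].
\]
For $r=2$ put $\theta_n=-1$. For $r=1$ let $\theta\in[-1,1]^{d^2}$ be a
parameter. Writing $n-1$ in base $d$ shows that the $g_n$ form $d$ arrays of
size $d$ and rank $3$, with $G(a,b,c)=a^2+bc$. Apply
Proposition~\ref{prop:union} with $\eps=1/2$, all arrays early, and $d''=1$.
Every point of $Z$ satisfies $|\lambda-n|<\delta$ for some $n$ with
$\theta_n<1/2$. If $\theta_n=-1$, then $\lambda$ takes the value $n$ on $Z$.
This settles the case $r=2$.

For $r=1$, let $\psi_n(\theta)$ be the minimum of $\max(F_0,F_1,F_2)$ over the
slab $|\lambda-n|\le\delta$. Since $F_1$ has positive definite quadratic part,
the minimum exists and is continuous in $\theta$. We have $\psi_n\le0$ when
$\theta_n=-1$, and $\psi_n>0$ when $\theta_n=1$. By the Poincar\'e--Miranda
theorem we can fix $\theta$ so that all $\psi_n$ vanish. Then $Z$ meets every
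slab, and there is no point at which all three $F_i$ are negative.

Thus $F_0\ge0$ on $\{F_1<0,\ F_2<0\}$. This set is non-empty: by (a), it
contains the midpoint of any two points of $Z$ in different slabs. By convexity
its closure is $\{F_1\le0,\ F_2\le0\}$.
\end{proof}

The last assertion of the lemma lets us multiply the number of components by
$d^2$ at the cost of only two more inequalities.

\begin{lemma}
\label{lem:pairs}
Let $q\ge0$ and $d\ge1$, with $d=1$ if $q=0$. There are $M_0=O(qd)$ and
$\rho=O(d)$, affine maps $T_0,\dots,T_q:\R^{M_0}\to\R^\rho$, quadratic
polynomials $Q_0,\dots,Q_q$ on $\R^{M_0}$, a set $\Y$ of $d^{2q+1}$ points, and
$\eps\in(0,1)$, such that:
\begin{enumerate}
\item each of $Q_1,\dots,Q_q$ involves only $O(d)$ variables;
\item $|T_i|\le1$ and $Q_i\le0$ on $\Y$ for all $i$;
\item the points of $\Y$ lie in distinct components of $\bigcap_iV_i$, where
\[
V_i=\{|T_i|<1+2\eps,\ Q_i<2\eps\}.
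\]
\end{enumerate}
If $d=1$, we can take $M_0=0$.
\end{lemma}

\begin{proof}
For $d=1$ take $T_i=0$ and $Q_i=0$. Let $d\ge2$. In disjoint blocks of
variables, take $q-1$ copies $(F^i_0,F^i_1,F^i_2)$ of the system of
Lemma~\ref{lem:points} with $r=1$, and one copy $(F^*_0,\dots,F^*_3)$ with
$r=2$. Denote their solution sets by $Z$ and $Z^*$. We group the inequalities
into pairs:
\[
\begin{array}{lll}
1\le i<q:&F^i_2\le0,&Q_i=F^i_1\le0,\\[2pt]
i=q:&F^*_3\le0,&Q_q=F^*_2\le0,\\[2pt]
i=0:&F^*_1\le0,&Q_0=F^*_0+\Lambda\sum_{j=1}^{q-1}F^j_0\le0 .
\end{array}
\]
By (a), the first inequality of each pair can be written as $|T_i|\le1$.

The inequalities other than $Q_0\le0$ define a compact set on which all
$F^j_0\ge0$. So the solution set of the whole system contains
$Z^{q-1}\times Z^*$, and decreases to it as $\Lambda\to\infty$. Let $\Omega$ be
the open set on which none of the $q$ functions $\lambda$ takes a value in
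$\mathbb Z+\frac12$. The product $Z^{q-1}\times Z^*$ lies in $\Omega$ and meets
$d^{2(q-1)+3}$ of its components. Choose one point of the product in each of
these components to form $\Y$. Fix $\Lambda$ so large that the solution set lies
in $\Omega$. The inequalities $Q_i<2$, $1\le i\le q$, bound all the variables.
Hence $\bigcap_iV_i\subset\Omega$ for small $\eps$.
\end{proof}

\subsection{The grid}
We may use fewer than $k$ and $m$ variables. Indeed, if the squares of the
unused variables are added to $F_1$, then the new set is compact and the old
projection is a retract of the new one.

\begin{proof}[Proof of the lower bound in Theorem~\ref{the:main}]
Put $r=\ell-2$. Let $C_1$ be a large constant depending on $r$, and assume
$k\ge2C_1(q+1)$. Put $d=1$ if $q=0$, and otherwise
\[
d=\max\Bigl(1,\Bigl\lfloor\frac{\min(k,m)}{C_1(q+1)}\Bigr\rfloor\Bigr).
\]
Put also
\[
d'=\Bigl\lfloor\frac k{C_1}\Bigr\rfloor,\quad
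d''=\Bigl\lfloor\frac{\max(k,m)}{C_1}\Bigr\rfloor,\quad
n'=\Bigl\lfloor\frac{d'}{(q+1)d}\Bigr\rfloor,\quad
n''=\Bigl\lfloor\frac{d''}{(q+1)d}\Bigr\rfloor .
\]
Then $d',d''\ge2$ and $n',n''\ge1$. Take the data of Lemma~\ref{lem:pairs}. Fix
any spacing $D\ge1$. Let $\A_0$ consist of the first $n''(d'')^r$ non-negative
multiples of $D$, and let each of $\A_1,\dots,\A_q$ consist of the first
$n'(d')^r$. Define $U$ by \eqref{eqn:U}.

\smallskip\noindent\emph{The walls.}
Let $v=(\kappa s,\kappa y,z)\in\R^{q+1}\times\R^{M_0}\times\R^\rho$. For
$0\le i\le q$ and $a\in\A_i$, put
\[
g_{i,a}(v)=Q_i(y)-\eps+\Lambda\,|(1+\eps)z-T_i(y)|^2+\Lambda\,(s_i-a)^2 .
\]
We have $g_{i,a}\le-\eps$ at the points where
\begin{equation}
\label{eqn:wall}
s_i=a,\qquad|s_j|\le D|\A_j|\text{ for all }j,\qquad y\in\Y,\qquad
z=T_i(y)/(1+\eps).
\end{equation}
Since $1/(1+\eps)<1-\eps/2$, we can choose $\kappa>0$ so that $|v|\le1-\eps/2$
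at all these points. Then choose $\Lambda$ so large that
\begin{equation}
\label{eqn:thin}
|v|\le1\text{ and }g_{i,a}(v)<\eps/2\quad\Longrightarrow\quad
y\in V_i\text{ and }|s_i-a|<1/4 .
\end{equation}

Writing $a/D$ in base $d'$ splits the $g_{i,a}$ with $i\ge1$ into $qn'$ arrays
of size $d'$ and rank $O(d)$. These are the early arrays. Similarly, the
$g_{0,a}$ form $n''$ late arrays of size $d''$ and rank $O((q+1)d)$. Apply
Proposition~\ref{prop:union} with $\eps/2$ in place of $\eps$. We obtain a
compact set $S$ defined by $\ell$ quadratic inequalities. Let $X$ and $X''$ be
its projections to the $(s,y)$-space and to the $(x'',s,y)$-space. By (b) and
\eqref{eqn:thin}, we have $X\subset U$.

\smallskip\noindent\emph{The cycles.}
Every grid sphere lifts continuously to $X''$. On its two facets orthogonal to
the $s_0$-axis, define $x''$ by the maps $\sigma$ of (c), evaluated at the
points \eqref{eqn:wall} with $i=0$. Extend $x''$ to the whole sphere by linear
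interpolation in $s_0$. The values lie in $\mathcal O$. By (c), any value
$x''\in\mathcal O$ is allowed over the other facets, which proves the claim.
Since $X''$ maps to $X\subset U$, Lemma~\ref{lem:grid} gives
\begin{equation}
\label{eqn:cycles}
\min\bigl(b_q(X),b_q(X'')\bigr)\ge d^{2q+1}\prod_{i=0}^q(|\A_i|-1).
\end{equation}

\smallskip\noindent\emph{The number of variables.}
For large $C_1$, the vector $(x',z)$ has $O_r(d')\le k/2$ entries, and $x''$ has
$O_r(d'')\le\max(k,m)/2$ entries. The vector $(s,y)$ has $q+1$ entries if $d=1$,
and at most $\min(k,m)/2$ entries otherwise. In both cases it has at most
$\min(m,k/2)$. If $m\le k$ we use the projection $X$, and if $m>k$ we use $X''$.
Either way, at most $k$ variables are eliminated and at most $m$ are kept.

Finally, for some $c>0$ depending only on $\ell$,
\[
|\A_0|-1\ge\frac{c\,(k+m)^{\ell-1}}{(q+1)d},\qquad
|\A_i|-1\ge\frac{c\,k^{\ell-1}}{(q+1)d}\quad(i\ge1).
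\]
So the right side of \eqref{eqn:cycles} is at least
\[
\frac{c^{q+1}}{q+1}\,(k+m)^{\ell-1}\Bigl(\frac{k^{\ell-1}d}{q+1}\Bigr)^q .
\]
For $q\ge1$ we have $d\ge\min(k,m)/(2C_1(q+1))$. The theorem follows after
decreasing $c$.
\end{proof}

\subsection{A growing number of inequalities}

\begin{proof}[Proof of the lower bound in Theorem~\ref{the:growing}]
By Theorem~\ref{the:main} we may assume $\ell=\ell_0+2p$, with
$\ell_0\in\{3,4\}$ and $p\ge1$. Let $d_1=\lfloor k/(C_2\ell)\rfloor$, where
$C_2$ is a large absolute constant. If $c$ is small, then $d_1\ge2$. Take $p$
copies $(F^j_0,F^j_1,F^j_2,\lambda_j)$ of the system of Lemma~\ref{lem:points},
with $r=1$ and $d=d_1$. Together they use at most $k/2$ variables.

Put $\lambda=2\sum_{j=1}^pd_1^{2(j-1)}\lambda_j$. If $\delta$ in that lemma is
small enough, then $\lambda(Z^p)$ lies within $1/8$ of a set of $d_1^{2p}$ even
integers, and comes within $1/8$ of each of them. Choose one value of $\lambda$
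on $Z^p$ near each of these integers, and call the resulting set $\A'$.

Carry out the preceding construction with $\ell_0$, $\lfloor k/2\rfloor$ and
$\min(m,\lfloor k/2\rfloor)$ in place of $\ell$, $k$ and $m$, and with spacing
$D\ge\operatorname{diam}\A'+1$. This gives a set
$S=\{F_0\le0,\dots,F_{\ell_0-1}\le0\}$. Adjoin the $2p$ inequalities
$F^j_1\le0$, $F^j_2\le0$, and replace $F_0$ by $F_0+\Lambda'\sum_jF^j_0$. We
obtain a compact set $S'$ defined by $\ell$ inequalities. It contains
$S\times Z^p$ and decreases to it as $\Lambda'\to\infty$.

Make the linear change of variables that replaces each $s_i$ by $s_i+\lambda$,
and project to the $(s,y)$-space. Let $U'$ be the set \eqref{eqn:U} formed with
the sets $\A_i+\A'$. By \eqref{eqn:thin}, the image of $S\times Z^p$ lies in
$U'$. By \eqref{eqn:wall}, it contains all the grid spheres of $U'$. Since $U'$
is open, both statements also hold for $S'$ when $\Lambda'$ is large. We have
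$|\A_i+\A'|=|\A_i|\,d_1^{2p}$, so Lemma~\ref{lem:grid} gives
\[
B_q(k,m,\ell)\ge c_0^{q+1}\,k^{(q+1)(\ell_0-1)}
\Bigl(\frac m{(q+1)^2}\Bigr)^q d_1^{2p(q+1)}\ge c^{(q+1)\ell}\,\Psi,
\]
with absolute constants $c_0,c>0$.
\end{proof}

\section{Conclusion and Open Problems}

For every fixed $\ell\ge3$ we have replaced the bound of Theorem~\ref{the:BZ} by
one that is attained up to a factor $C^{q+1}$, throughout the range
$q+1\le\min(m,ck)$. Theorem~\ref{the:upper} also holds for $\ell\le2$ and for
$q+1>ck$, but we do not claim that it is sharp there. The case in which $\ell$
grows and $m$ is much larger than $k$ also remains open.

For fixed $q$ and $\ell$, it would be interesting to know whether the ratio
$B_q(n,n,\ell)/n^{(q+1)\ell-1}$ converges. Our examples use coefficients of very
different sizes, and we do not know whether the same growth occurs with small
integer coefficients. Finally, we have not considered the algorithmic question
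in \cite{BZ}, of computing these Betti numbers in time $(k+m)^{O(q\ell)}$.

\end{document}
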